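# A Uniform Chernoff–Savage Theorem for Two-sample Comparison Problems

Claude

*Autonomous unpublished manuscript*

## Summary

The Wilcoxon and normal scores tests have Pitman efficiency at least 0.864 and 1 relative to the $t$-test. These bounds are often read as sample-size guarantees, but they fix the error distribution before the sample size grows. We determine the power that these tests guarantee simultaneously over all errors of bounded variance. For every linear rank test with a smooth, increasing, square-integrable score, the guaranteed efficiency is exactly one quarter of the worst Pitman efficiency. Replacing the rank process by its running maximum removes this loss. With normal scores, the result is an exactly distribution-free rank test that is asymptotically minimax among all tests.

*Some key words:* Chernoff–Savage theorem; Distribution-free test; Hodges–Lehmann bound; Minimax power; Rank process.

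## 1. Introduction

### 1.1. The Problem Statement

Let $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ be independent samples from $F$ and $G=F(\cdot-\theta)$, where $F$ is unknown. The task is to test

$$H_0:\theta\le 0\quad\text{against}\quad H_{\rm A}:\theta>0$$

at a fixed level $\alpha\in(0,1)$. Let $\mathcal F$ be the class of continuous distributions with variance at most one. Rank tests are scale invariant, so the value one is only a choice of unit. Write

$$N=m+n,\qquad \lambda=m/N,\qquad \kappa=(mn/N)^{1/2},\qquad z=\Phi^{-1}(1-\alpha).$$

The *guaranteed power* of a test is

$$\Pi(\theta)=\inf_{F\in\mathcal F}{\rm pr}_{F,\theta}(\text{reject }H_0).$$

Every level-$\alpha$ test satisfies

$$\Pi(\theta)\le\Phi(\kappa\theta-z). \tag{1}$$

To see this, apply the Neyman–Pearson lemma to standard normal errors, against the null under which all observations are $N(n\theta/N,1)$.

We ask how close rank tests come to (1). Unless stated otherwise, limits are taken as

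$$N\to\infty,\qquad \lambda_0\le\lambda\le1-\lambda_0,\qquad \kappa\theta\to\delta\in(0,\infty), \tag{2}$$

for a fixed $\lambda_0\in(0,1/2]$. A test has *uniform efficiency* $e$ if $\Pi(\theta)\to\Phi(\delta e^{1/2}-z)$ in this regime. To guarantee a given power at a small shift, such a test needs $1/e$ times as many observations as the normal-theory formula prescribes.

### 1.2. Existing Efficiency Bounds

Hodges & Lehmann (1956) showed that the Pitman efficiency of the Wilcoxon test relative to the $t$-test never falls below $108/125=0.864$. They conjectured that the bound is 1 for normal scores, and Chernoff & Savage (1958) proved this. Gastwirth & Wolff (1968) gave an elementary proof. Later extensions cover time series (Hallin, 1994), elliptical distributions (Paindaveine, 2006) and optimal transport ranks (Deb et al., 2021).

These results have three features in common.

- The distribution $F$ is fixed and satisfies regularity conditions.
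- The sample size tends to infinity while the shift tends to zero.
- The infimum over $F$ is taken last.

A sample-size guarantee needs the opposite order, with the infimum taken first. Romano (2004) examined the corresponding issue for the level of the $t$-test. Catoni (2012) and Lee & Valiant (2021) constructed mean estimators with optimal deviation bounds over finite-variance classes, but these are not rank procedures. We know of no earlier determination of the limit of $\Pi$ for the classical rank tests, and of no rank test shown to attain (1).

### 1.3. Some Desiderata and Goals

A test that delivers the Chernoff–Savage bound as a guarantee should

(D1) depend only on ranks, and have level $\alpha$ for every continuous $F$ and every sample size;

(D2) attain (1) asymptotically, with no smoothness or shape condition on $F$;

(D3) retain the Pitman efficiency of the normal scores test at every regular $F$;

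(D4) be monotone in the shift, so that it yields confidence bounds.

We show that the normal scores test fails D2 by a factor of exactly four in sample size. We then construct a test satisfying D1–D4.

## 2. Theory and Methods

### 2.1. Scores and the Rank Process

Let $J$ be continuously differentiable on $(0,1)$, with $J'>0$, $\int J=0$ and $\int J^2=1$. Take scores $a_1\le\dots\le a_N$, put $\Delta_r=a_{r+1}-a_r$, and assume that

$$\int_0^1\{a_{\lceil Nu\rceil}-J(u)\}^2du\to0,\qquad \max_{\varepsilon N\le r\le(1-\varepsilon)N}|N\Delta_r-J'(r/N)|\to0\quad(\varepsilon>0). \tag{3}$$

Both usual choices satisfy (3): $a_r=J\{r/(N+1)\}$, and $a_r=E\{J(U_{(r)})\}$ for uniform order statistics $U_{(r)}$. For the first condition see Hájek & Šidák (1967, Ch. V). The second follows from the mean value theorem in the first case, and from $\Delta_r=\binom Nr\int J'(u)u^r(1-u)^{N-r}du$ in the second. The Wilcoxon score is $J(u)=12^{1/2}(u-1/2)$, and the normal score is $J=\Phi^{-1}$.

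Let $M_r$ be the number of $Y$'s among the $r$ smallest observations. The rank process is

$$D_r=\frac{r-M_r}{m}-\frac{M_r}{n}=\kappa^{-2}\Big(\frac{rn}{N}-M_r\Big)\qquad(r=0,\dots,N).$$

It is the difference of the two empirical distribution functions at the $r$th pooled order statistic. Summation by parts gives the linear rank statistic

$$L=\frac1n\sum_{j=1}^n a_{{\rm rank}(Y_j)}-\frac1m\sum_{i=1}^m a_{{\rm rank}(X_i)}=\sum_{r=1}^{N-1}\Delta_rD_r .$$

Each $D_r$ is nondecreasing in every $Y_j$ and nonincreasing in every $X_i$. The *test based on* a rank statistic rejects when the statistic exceeds the smallest value $t_N$ that is exceeded with probability at most $\alpha$ under $\theta=0$.

**Definition 1.** The worst Pitman efficacy of $J$ is

$$c(J)=\inf_Q\int_0^1\frac{J'(u)}{Q'(u)}\,du .$$

The infimum is over nondecreasing $Q$ with ${\rm var}\{Q(U)\}\le1$, where $U$ is uniform. Here $Q'$ is the almost-everywhere derivative, and $1/0=\infty$.

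If $Q$ is the quantile function of a density $f$, the integral is the classical efficacy $\int J'(F)f^2$. Lemma 3 in the Appendix shows that regular densities suffice for the infimum. Thus $c(J)^2$ is the worst Pitman efficiency relative to the $t$-test. In this notation the classical theorems state that

$$c(J)^2=108/125\ \ \text{(Wilcoxon)},\qquad c(\Phi^{-1})=1,\qquad 0<c(J)<1\ \ (J\ne\Phi^{-1}). \tag{4}$$

Remark R1 recalls the proof.

### 2.2. Theoretical Motivation

Suppose that the errors lie in tight clusters spaced slightly more than $\theta$ apart. Then $D(x)=F(x)-G(x)$ rises across a cluster of $X$'s and falls back to zero across the corresponding cluster of $Y$'s. Its peaks have the height $\theta f$ that a smooth density would give, but its average is only half as large. A linear rank statistic responds to the average.

The following inequalities show that nothing worse can happen. Let $H=\lambda F+(1-\lambda)G$, let $Q_N$ be its quantile function, and put

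$$d(u)=D\{Q_N(u)\},\qquad d(0)=d(1)=0.$$

For $w>0$ and $w<u<1-w$, define

$$g(u)=\frac{Q_N(u+w)-Q_N(u-w)+\theta}{2w},\qquad d^*(u)=\max_{|v-u|\le w}d(v).$$

**Theorem 1.** *For every continuous $F$ and every $\theta>0$,*

$$\frac1{2w}\int_{u-w}^{u+w}d(v)\,dv\ge\frac{\theta}{2g(u)},\qquad\qquad d^*(u)\ge\frac{\theta}{g(u)}. \tag{5}$$

*Proof.* Put $x_0=Q_N(u-w)$, $x_1=Q_N(u+w)$ and $\ell=x_1-x_0$. Since $D$ is constant wherever $H$ is flat, $D=d\circ H$.

Divide $[x_0,x_1]$ into $k=\lceil \ell/\theta\rceil\le(\ell+\theta)/\theta$ intervals of length at most $\theta$. On one such interval $[y,y']$,

$$D(x)=F(x)-F(x-\theta)\ge F(x)-F(y),\qquad D(x)=G(x+\theta)-G(x)\ge G(y')-G(x).$$

If this interval has $F$-mass $p$ and $G$-mass $q$, then

$$\int_y^{y'}D\,dH\ge\tfrac12\{\lambda p^2+(1-\lambda)q^2\}\ge\tfrac12\{\lambda p+(1-\lambda)q\}^2 .$$

The $H$-masses of the $k$ intervals add to $2w$. By Cauchy–Schwarz, $\int_{x_0}^{x_1}D\,dH\ge(2w)^2/(2k)$. This gives the first inequality.

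For the second, use $D(x)={\rm pr}(X_1\le x<X_1+\theta)$ and Fubini's theorem:

$$\ell\,d^*(u)\ge\int_{x_0}^{x_1}D(x)\,dx\ge\theta\{F(x_1-\theta)-F(x_0)\}=\theta\{2w-\lambda D(x_1)-(1-\lambda)D(x_0)\}\ge\theta\{2w-d^*(u)\}.$$

Rearranging completes the proof. $\square$

For the Wilcoxon test, the quantity behind the first inequality is ${\rm pr}(|X_1-X_2|<\theta)$. The role of lattice distributions in extremal problems for this quantity is familiar from the "123 theorem" of Alon & Yuster (1995).

### 2.3. Guaranteed Power of Linear Rank Tests

**Theorem 2.** *Under (2) and (3), the test based on $L$ satisfies*

$$\Pi(\theta)\to\Phi\{\delta\,c(J)/2-z\}.$$

*Its uniform efficiency is therefore $c(J)^2/4$. This equals $27/125$ for the Wilcoxon test and $1/4$ for the normal scores test, and is below $1/4$ for every other $J$.*

The loss disappears under a shape restriction.

**Theorem 3.** *If the infimum defining $\Pi$ is restricted to unimodal $F\in\mathcal F$, then the test based on $L$ satisfies*

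$$\liminf\Pi(\theta)\ge\Phi\{\delta\,c(J)-z\}.$$

Both proofs are in the Appendix.

### 2.4. Filtered Rank Statistic and Asymptotic Properties

The second inequality in (5) has no factor $1/2$. We therefore read the rank process at its local peaks.

**Definition 2.** For an integer $b=b_N$, the filtered rank statistic is

$$T=\sum_{r=1}^{N-1}\Delta_r\,\max\{D_s:\ 0\le s\le N,\ |s-r|\le b\}. \tag{6}$$

We require

$$b/N^{1/2}\to\infty,\qquad (a_N-a_1)^2\,b/N\to0. \tag{7}$$

The choice $b=\lceil N^{3/4}\rceil$ works for Wilcoxon and normal scores. The statistic $T$ depends only on ranks and is nondecreasing in every $Y_j$. Hence its test satisfies D1 and D4.

**Theorem 4.** *Assume (2), (3) and (7).*

(i) *The test based on $T$ satisfies $\Pi(\theta)\to\Phi\{\delta\,c(J)-z\}$.*

(ii) *At every fixed $F$ with finite Fisher information, the tests based on $T$ and $L$ have the same limiting power.*

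(iii) *With normal scores, $\Pi(\theta)\to\Phi(\delta-z)$. The test is thus asymptotically minimax among all level-$\alpha$ tests.*

### 2.5. Algorithm

**Filtered normal scores test**

*Step 1.* Sort the pooled sample and compute $D_0,\dots,D_N$.

*Step 2.* Set $a_r=\Phi^{-1}\{r/(N+1)\}$ and $b=\lceil N^{3/4}\rceil$.

*Step 3.* Compute the running maximum and evaluate (6). This takes $O(N)$ operations after sorting.

*Step 4.* Reject for large $T$. Calibrate by placing the $n$ labels $Y$ uniformly at random among the $N$ ranks. This null distribution depends only on $m$ and $n$.

The procedure does not use the variance of $F$.

## 3. Numerical Results

### 3.1. Power Comparison

Table 1 evaluates the limits in Theorems 2 and 4 at $\alpha=0.025$. The study is planned by the normal-theory formula to have power 0.80 or 0.90. No simulation is involved.

**Table 1.** *Limiting guaranteed power, and the sample-size multiple needed to guarantee the planned power*

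| Test | Planned 0.80 | Planned 0.90 | Multiple |
|---|---|---|---|
| Wilcoxon | 0.255 | 0.325 | 4.63 |
| Normal scores | 0.288 | 0.367 | 4 |
| Filtered Wilcoxon | 0.740 | 0.854 | 1.16 |
| Filtered normal scores | 0.800 | 0.900 | 1 |

### 3.2. Illustration Using a Seven-point Scale

Let the errors be uniform on $\{1,\dots,7\}$, apart from a very small continuous perturbation. Their standard deviation is about 2. For a shift just below 1, ${\rm pr}(Y_1>X_1)=4/7=0.571$. Normal errors with the same variance and shift give 0.638.

At level 0.025 and power 0.80, the approximation of Noether (1987) asks for about 256 observations per group for the Wilcoxon test. The normal-theory formula asks for 63. A loss close to fourfold thus occurs for a simple distribution and a moderate effect.

## 4. Discussion

The Hodges–Lehmann and Chernoff–Savage bounds are valid asymptotic sample-size guarantees for unimodal errors. Without a shape condition they are wrong by a factor of four. This loss comes from the linearity of the statistic, since a nonlinear function of the same ranks attains the Gaussian bound.

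Our results concern fixed error probabilities and comparable sample sizes. We give no rate of convergence, and we have not studied the choice of $b$ in small samples. The corresponding constants for the Kruskal–Wallis and signed rank tests are not determined here.

## Appendix

Throughout, $\|\cdot\|$ is the supremum norm, and $F=F_N$ may vary with $N$.

### A.1. Three Lemmas

The first lemma is the variance inequality of Hájek (1968) with a smaller constant; see Remark R2.

**Lemma 1.** *Let $R_1,\dots,R_N$ be the ranks of independent continuous variables. Let $a_1\le\dots\le a_N$ have mean $\bar a$. For real $c_1,\dots,c_N$,*

$${\rm var}\Big(\sum_ic_ia_{R_i}\Big)\le\big(\max_i c_i-\min_i c_i\big)^2\sum_r(a_r-\bar a)^2 .$$

*Proof.* Put $\rho=\max c_i-\min c_i$. Replace observation $i$ by an independent copy, and let its rank change from $R_i$ to $R_i'$.

Each time it passes another observation $j$, the sum changes by $\pm(c_i-c_j)\Delta_r$ for the relevant $r$. The total change is therefore at most $\rho|a_{R_i'}-a_{R_i}|$ in absolute value.

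The Efron–Stein inequality (Efron & Stein, 1981; Steele, 1986) bounds the variance by half the sum of the expected squared changes. Given the other observations, $R_i$ and $R_i'$ are independent and identically distributed. Hence the variance is at most

$$\frac{\rho^2}2\sum_iE(a_{R_i'}-a_{R_i})^2\le\rho^2\sum_iE(a_{R_i}-\bar a)^2=\rho^2\sum_r(a_r-\bar a)^2.\qquad\square$$

**Lemma 2.** *Let $F_N\in\mathcal F$, $w\to0$ and $\theta/w\to0$. Every subsequence has a further subsequence along which*

$$\lim_{\varepsilon\downarrow0}\,\lim_{\eta\downarrow0}\,\liminf_N\int_\varepsilon^{1-\varepsilon}\frac{J'(u)}{g(u)+\eta}\,du\ge c(J).$$

*In particular, the same bound holds with $\eta=0$.*

*Proof.* Translate $Q_N$ to have mean zero. Then $\int Q_N^2\le1+\theta^2/4$. By Helly's theorem, a subsequence converges to a nondecreasing $Q$ at its continuity points. Fatou's lemma gives ${\rm var}\{Q(U)\}\le1$.

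For continuity points $s<t$,

$$\int_s^tg=\frac1{2w}\int_{-w}^w\{Q_N(t+v)-Q_N(s+v)\}\,dv+\frac{\theta(t-s)}{2w}\to Q(t)-Q(s).$$

Jensen's inequality gives

$$\liminf_N\int_s^t\frac{J'}{g+\eta}\ge\frac{(t-s)\min_{[s,t]}J'}{\{Q(t)-Q(s)\}/(t-s)+\eta}.$$

Sum over consecutive intervals in $[\varepsilon,1-\varepsilon]$, and let them exhaust this interval with mesh tending to zero. The difference quotients converge to $Q'$ almost everywhere. Fatou's lemma yields the lower bound $\int_\varepsilon^{1-\varepsilon}J'/(Q'+\eta)$.

As $\eta$ and $\varepsilon$ decrease to zero, this increases to $\int_0^1J'/Q'\ge c(J)$. $\square$

**Lemma 3.** *For every $c'>c(J)$ there is a Lipschitz function $h$ on $[0,1]$, positive on $(0,1)$ and zero at both ends, such that $\int J'h<c'$ and a distribution $F_0$ with quantile derivative $1/h$ has variance less than one.*

*Proof.* For nondecreasing $Q$,

$${\rm var}\{Q(U)\}=\iint\{\min(u,v)-uv\}\,dQ(u)\,dQ(v).$$

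The kernel is nonnegative, so decreasing the measure $dQ$ decreases the variance.

Choose $Q$ with variance at most one and $\int J'/Q'<c'$. Fix a small $\varepsilon$, and set $h(u)=u(1-u)$ outside $[\varepsilon,1-\varepsilon]$. These tails contribute arbitrarily little to $\int J'h$, since $\int J'(u)u(1-u)\,du<\infty$. They also contribute arbitrarily little to the standard deviation, since the logistic distribution has finite variance.

On $[\varepsilon,1-\varepsilon]$, take $h_1=\max(1/Q',\eta)$ with $0<\eta\le\varepsilon(1-\varepsilon)$ small. Approximate $h_1$ in $L^1$ by Lipschitz functions $h\ge\eta$ that match the tails at the endpoints. Then $1/h$ approximates $1/h_1\le Q'$ in $L^1$ as well.

We can thus arrange that $\int J'h$ stays below $c'$ by a fixed margin, while the standard deviation exceeds one by arbitrarily little. Multiplying $h$ by a constant slightly larger than one finishes the proof. $\square$

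The distribution $F_0$ has density $h\circ F_0$ and finite Fisher information $\int (h')^2$. Also, $h(u)\le Cu(1-u)$ for some $C$.

### A.2. Decomposition of the Statistic

We use an empirical process representation in the manner of Pyke & Shorack (1968). Assume $\theta\ge0$.

Applying $H$ to the data preserves the ranks almost surely. The transformed samples have distribution functions

$$A(u)=u+(1-\lambda)d(u),\qquad B(u)=u-\lambda d(u).$$

Since $\lambda A+(1-\lambda)B$ is the identity, $A$, $B$ and $d$ are all Lipschitz with constant at most $1/\lambda_0$.

Let $\hat A$, $\hat B$ and $\hat H$ be the two empirical distribution functions and their pooled version. Let $\hat U_r$ be the pooled order statistics, and put $\xi=(\hat A-A)-(\hat B-B)$. Then

$$D_r=d(\hat U_r)+\xi(\hat U_r).$$

Moreover,

$$\kappa\xi=(1-\lambda)^{1/2}\,\mathbb U_m\circ A-\lambda^{1/2}\,\mathbb V_n\circ B$$

for independent uniform empirical processes $\mathbb U_m$ and $\mathbb V_n$. Donsker's theorem gives the following for every sequence $F_N$.

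- The process $\kappa\xi$ is bounded in probability and asymptotically equicontinuous.
- If $\|d\|\to0$, then $\kappa\xi$ converges in law to a Brownian bridge.
- Both $\sup_u|\hat H(u)-u|$ and $\max_r|\hat U_r-r/N|$ are $O_p(N^{-1/2})$.

Fix $0<\varepsilon<1/8$ and let $\mathcal B=\{r:\varepsilon N\le r\le(1-\varepsilon)N\}$. Then

$$L=\sum_{r\in\mathcal B}\Delta_r\,d(\hat U_r)+\sum_{r\in\mathcal B}\Delta_r\,\xi(\hat U_r)+L^{\rm E},\qquad L^{\rm E}=\sum_{r\notin\mathcal B}\Delta_rD_r .$$

Let $J_\varepsilon$ be $J$ clipped to $[J(\varepsilon),J(1-\varepsilon)]$. Put

$$\tau_\varepsilon^2=\int(J-J_\varepsilon)^2,\qquad v_\varepsilon={\rm var}\{J_\varepsilon(U)\}.$$

As $\varepsilon\to0$, we have $\tau_\varepsilon\to0$ and $v_\varepsilon\to1$.

*Extreme ranks.* The term $L^{\rm E}$ is a linear rank statistic with nondecreasing scores. By (3), these scores can be normalized to converge in $L^2$ to $J-J_\varepsilon$. It has mean zero at $\theta=0$ and is nondecreasing in each $Y_j$. Lemma 1, with $\max c_i-\min c_i=\kappa^{-2}$, gives

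$$E(L^{\rm E})\ge0,\qquad\limsup{\rm var}(\kappa L^{\rm E})\le\frac{\tau_\varepsilon^2}{\lambda_0(1-\lambda_0)}. \tag{A1}$$

*Noise.* Let $u_r$ be any points, possibly random, with $\max_{r\in\mathcal B}|u_r-r/N|=o_p(1)$. Equicontinuity and (3) give

$$\kappa\sum_{r\in\mathcal B}\Delta_r\,\xi(u_r)=Z_N+o_p(1),\qquad Z_N=\kappa\int_\varepsilon^{1-\varepsilon}J'\xi . \tag{A2}$$

Always $Z_N=O_p(1)$. If $\|d\|\to0$, then $Z_N$ converges in law to $N(0,v_\varepsilon)$.

*Signal.* Put $\mu(\varepsilon)=\int_\varepsilon^{1-\varepsilon}J'd$. We claim that

$$\{1-o_p(1)\}\mu(2\varepsilon)-o_p(\kappa^{-1})\le\sum_{r\in\mathcal B}\Delta_r\,d(\hat U_r)\le\{1+o_p(1)\}\mu(\varepsilon/2)+o_p(\kappa^{-1}). \tag{A3}$$

Indeed, $d\ge0$, and $N\Delta_r/J'(\hat U_r)\to1$ in probability uniformly over $\mathcal B$. Up to factors $1+o_p(1)$, the sum therefore lies between the integrals of $J'd$ against $\hat H$ over $[2\varepsilon,1-2\varepsilon]$ and over $[\varepsilon/2,1-\varepsilon/2]$.

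Each of these integrals is an average of independent variables. If its mean is $\mu$, its variance is at most $C_\varepsilon\mu/N$. It thus differs from $\mu$ by $O_p\{(\mu/N)^{1/2}\}=O_p(\mu N^{-1/4}+N^{-3/4})$, which proves (A3).

*Critical value.* At $\theta=0$ we have $d=0$ and $E(L^{\rm E})=0$. Letting $\varepsilon\to0$ in (A1) and (A2) shows that $\kappa L$ is asymptotically standard normal. Hence $\kappa t_N\to z$.

### A.3. Proof of Theorem 2

*Lower bound.* Take any sequence $F_N\in\mathcal F$. It suffices to show that every subsequence has a further subsequence along which the limiting power is at least the stated value.

Suppose first that $\|d\|$ is bounded away from zero along a subsequence. Since $d$ is uniformly Lipschitz and vanishes at 0 and 1, $\mu(2\varepsilon)$ is bounded away from zero for some $\varepsilon$. By (A1)–(A3), $\kappa L\to\infty$ in probability, and the power tends to one.

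We may therefore assume that $\|d\|\to0$. Take $w=N^{-1/4}$ and pass to the subsequence of Lemma 2. Fubini's theorem, the uniform continuity of $J'$ on compact intervals, and the first inequality in (5) give

$$\{1+o(1)\}\mu(2\varepsilon)\ge\int_{3\varepsilon}^{1-3\varepsilon}J'(u)\,\frac1{2w}\int_{u-w}^{u+w}d(v)\,dv\,du\ge\frac\theta2\int_{3\varepsilon}^{1-3\varepsilon}\frac{J'}{g}.$$

Let $\gamma<\delta c(J)/2$. By Lemma 2, $\liminf\kappa\mu(2\varepsilon)>\gamma$ for all small $\varepsilon$. For any $\eta>0$, (A1)–(A3) and Chebyshev's inequality now give

$$\liminf{\rm pr}(L>t_N)\ge\Phi\Big(\frac{\gamma-z-\eta}{v_\varepsilon^{1/2}}\Big)-\frac{\tau_\varepsilon^2}{\lambda_0(1-\lambda_0)\eta^2}. \tag{A4}$$

Let $\varepsilon\to0$, then $\eta\to0$, and finally $\gamma\to\delta c(J)/2$.

*Upper bound.* Fix $c'>c(J)$, and take $h$ and $F_0$ from Lemma 3. Put $s=\theta(1+2/N)$. Let $F_N$ be the law of

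$$s\lfloor X^0/s\rfloor+\theta U/N,$$

where $X^0\sim F_0$ and $U$ is an independent uniform variable. This variable differs from $X^0$ by at most $s$. Hence $F_N\in\mathcal F$ for large $N$.

Write $u_j=F_0(js)$ and $p_j=u_{j+1}-u_j$. The $j$th cluster of $X$'s lies to the left of the $j$th cluster of $Y$'s, which lies to the left of the next cluster of $X$'s. So on $[u_j,u_{j+1}]$ the function $d$ rises linearly from 0 to $p_j$ and then falls linearly to 0.

By the mean value theorem, $p_j=s\,h(\tilde u_j)$ for some $\tilde u_j\in[u_j,u_{j+1}]$. Therefore $\|d\|\to0$, and the integral of $d$ over this cell is $p_j^2/2=s\,h(\tilde u_j)p_j/2$. Summing over cells gives

$$\kappa\mu(\varepsilon/2)\to\frac\delta2\int_{\varepsilon/2}^{1-\varepsilon/2}J'h<\frac{\delta c'}2 . \tag{A5}$$

It remains to bound the mean of $L^{\rm E}$ from above. Since $h(u)\le Cu(1-u)$, the logit of $F_0$ is $C$-Lipschitz. Thus $u(1-u)$ varies by a factor of at most $e^{Cs}$ within a cell, and

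$$d(u)\le\beta\,u(1-u),\qquad\beta=Cse^{Cs}=O(N^{-1/2}).$$

It follows that $A(u)\le u+\beta u(1-u)$ and $B(u)\ge u-\beta u(1-u)$. For large $N$, these bounds are distribution functions with densities $1\pm\beta(1-2u)$.

By monotonicity, replacing $A$ and $B$ by these bounds increases $E(L^{\rm E})$. The resulting joint density has second moment $(1+\beta^2/3)^N=O(1)$ under the uniform null, where $L^{\rm E}$ has mean zero. Cauchy–Schwarz and (A1) give

$$\limsup E(\kappa L^{\rm E})\le C'\tau_\varepsilon ,$$

with $C'$ independent of $\varepsilon$.

Combine this with (A1)–(A3) and (A5), and let $\varepsilon\to0$. The limiting upper bound on the power at $F_N$ is $\Phi(\delta c'/2-z)$. Letting $c'\downarrow c(J)$ proves the limit in the theorem. The numerical values follow from (4). $\square$

### A.4. Proof of Theorem 3

As in A.3, we may assume $\|d\|\to0$, take $w=N^{-1/4}$, and pass to the subsequence of Lemma 2.

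The function $D$ is the convolution of the unimodal density of $F$ with the indicator of $[0,\theta]$. It is therefore unimodal (Ibragimov, 1956), and so is $d$.

Fix $K>0$ and put $d_K=\min(d,K\theta)$. Each upper level set of $d_K$ is an interval. Taking the running maximum enlarges it by at most $2w$, so

$$\int\{\min(d^*,K\theta)-d_K\}\le2wK\theta .$$

By the second inequality in (5), $\min(d^*,K\theta)\ge\theta/(g+1/K)$. Hence

$$\kappa\mu(2\varepsilon)\ge\kappa\theta\int_{2\varepsilon}^{1-2\varepsilon}\frac{J'}{g+1/K}-o(1).$$

Let $N\to\infty$ and then $K\to\infty$. Lemma 2 shows that (A4) holds, for all small $\varepsilon$, whenever $\gamma<\delta c(J)$. The result follows as before. $\square$

### A.5. Proof of Theorem 4

*Null distribution.* Clearly $T\ge L$. Let $\theta=0$. Reading the ranks in either direction from $r$, the increments of $\kappa^2D_s$ are centred labels sampled without replacement.

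If $S_j$ denotes their partial sums, then $S_j/(N-j)$ is a martingale and $E(S_j^2)\le j/4$. For $b\le N/2$, Doob's inequality gives $E\max_{j\le b}|S_j|\le2b^{1/2}$. Using both directions and (7),

$$E\{\kappa(T-L)\}\le4(a_N-a_1)\,b^{1/2}/\kappa\to0. \tag{A6}$$

So the critical value of $T$ also satisfies $\kappa t_N\to z$.

*Part (ii).* We use the following result of Hájek & Šidák (1967, Ch. VI). Suppose that $F$ is fixed and has a density $f$ with finite Fisher information. Under (2), the distribution of the ranks is contiguous to their null distribution, and $\kappa L$ is asymptotically normal with variance one and mean

$$-\delta\int_0^1J(u)\,(f'/f)\{F^{-1}(u)\}\,du.$$

Contiguity and (A6) give $\kappa(T-L)=o_p(1)$ under these alternatives. This proves (ii).

*Upper bound in (i).* For the distribution $F_0$ of Lemma 3, the mean above is $-\delta\int Jh'=\delta\int J'h<\delta c'$. The boundary terms vanish because $J$ is monotone and square integrable, and $h(u)\le Cu(1-u)$. Letting $c'\downarrow c(J)$ gives $\limsup\Pi(\theta)\le\Phi\{\delta c(J)-z\}$.

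*Lower bound in (i).* Take any sequence $F_N\in\mathcal F$. If $\|d\|$ is bounded away from zero, then $\kappa T\ge\kappa L\to\infty$ in probability, as in A.3. Assume therefore that $\|d\|\to0$.

Put $w=b/(2N)$. By (7), $w\to0$ and $\theta/w\to0$. Pass to the subsequence of Lemma 2.

For $r\in\mathcal B$, let $u_r^*$ maximize $d$ on $[r/N-w,\,r/N+w]$, and put $s_r=N\hat H(u_r^*)$. With probability tending to one, $\sup_u|\hat H(u)-u|\le w$. On this event $|s_r-r|\le b$ for every $r\in\mathcal B$. Also,

$$D_{s_r}=\hat A(u_r^*)-\hat B(u_r^*)=d^*(r/N)+\xi(u_r^*).$$

In (6), bound the maximum below by $D_{s_r}$ for $r\in\mathcal B$, and by $D_r$ otherwise. By (A2),

$$\kappa T\ge\kappa\sum_{r\in\mathcal B}\Delta_r\,d^*(r/N)+Z_N+\kappa L^{\rm E}-o_p(1).$$

The function $d^*$ is Lipschitz with constant at most $1/\lambda_0$. Hence (3) and the second inequality in (5) give

$$\sum_{r\in\mathcal B}\Delta_r\,d^*(r/N)\ge\{1-o(1)\}\,\theta\int_{2\varepsilon}^{1-2\varepsilon}\frac{J'}{g}-O(N^{-1}).$$

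By Lemma 2, (A4) now holds for $T$, for all small $\varepsilon$, whenever $\gamma<\delta c(J)$. This proves (i).

*Part (iii).* This follows from (i), (1) and $c(\Phi^{-1})=1$. $\square$

### A.6. Additional Remarks

**Remark R1.** *The classical constants.* Let $Q_0$ be a quantile function with mean zero and variance one, and put $W(u)=\int_u^1Q_0$. For every $Q$ in Definition 1,

$$\int WQ'\le\int W\,dQ={\rm cov}\{Q(U),Q_0(U)\}\le1 .$$

Cauchy–Schwarz gives $c(J)\ge\{\int(J'W)^{1/2}\}^2>0$. Equality is attained at $Q=Q_0$ when $W$ is proportional to $J'/(Q_0')^2$.

For normal scores, take $Q_0=\Phi^{-1}$. Then $J'W=1$, so $c(J)=1$.

For Wilcoxon scores, let $Q_0$ be the quantile function of $f_0(x)=3(1-x^2/5)_+/(4\sqrt5)$. Then $W=(5\sqrt5/3)\,(f_0\circ Q_0)^2$. Hence $c(J)=12^{1/2}\int f_0^2=(108/125)^{1/2}$.

Finally, taking $Q=\Phi^{-1}$ in Definition 1 gives $c(J)\le\int J\Phi^{-1}$. This is less than one unless $J=\Phi^{-1}$.

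**Remark R2.** *Hájek's inequality.* Hájek (1968) proved the bound $21\max_i(c_i-\bar c)^2\sum_r(a_r-\bar a)^2$, which would also suffice above. Lemma 1 replaces 21 by 4, and 4 cannot be lowered.

To see this, take $m=n$, and let $c_i$ indicate the second sample. Put the $Y$'s near 0, and put each $X$ near $-1$ or $1$ with equal probability. Assign scores $-1$ and $1$ to the lowest and highest $\lceil n/2+n^{2/3}\rceil$ ranks, and 0 to the rest.

Except on an event of probability $O\{\exp(-2n^{1/3})\}$, the statistic equals $2K-n$, where $K$ is the number of $X$'s near $-1$. Its variance and $\sum_r a_r^2$ are both asymptotic to $n$.

**Remark R3.** *Confidence bounds.* Let $\hat\theta$ be the supremum of those $t$ for which the test rejects after replacing $Y_j$ by $Y_j-t$. By monotonicity, $\hat\theta$ is a distribution-free lower confidence bound with level at least $1-\alpha$. Moreover,

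$$\inf_{F\in\mathcal F}{\rm pr}(\hat\theta\ge\theta-\delta/\kappa)$$

has the same limit as the guaranteed power at shift $\delta/\kappa$.

The proofs use the critical value only through $\kappa t_N\to z$, so they also cover $t_N=0$. For the estimator of Hodges & Lehmann (1963) with score $J$, the worst-case probability of an underestimate by more than $\delta/\kappa$ therefore tends to $1-\Phi\{\delta c(J)/2\}$. This is the tail of a normal law whose standard deviation is twice the worst pointwise value.

## References

Alon, N. & Yuster, R. (1995). The 123 theorem and its extensions. *J. Combin. Theory* A **72**, 322–331.

Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. H. Poincaré Probab. Statist.* **48**, 1148–1185.

Chernoff, H. & Savage, I. R. (1958). Asymptotic normality and efficiency of certain nonparametric test statistics. *Ann. Math. Statist.* **29**, 972–994.

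Deb, N., Bhattacharya, B. B. & Sen, B. (2021). Pitman efficiency lower bounds for multivariate distribution-free tests based on optimal transport. arXiv:2104.01986.

Efron, B. & Stein, C. (1981). The jackknife estimate of variance. *Ann. Statist.* **9**, 586–596.

Gastwirth, J. L. & Wolff, S. S. (1968). An elementary method for obtaining lower bounds on the asymptotic power of rank tests. *Ann. Math. Statist.* **39**, 2128–2130.

Hájek, J. (1968). Asymptotic normality of simple linear rank statistics under alternatives. *Ann. Math. Statist.* **39**, 325–346.

Hájek, J. & Šidák, Z. (1967). *Theory of Rank Tests*. New York: Academic Press.

Hallin, M. (1994). On the Pitman non-admissibility of correlogram-based methods. *J. Time Ser. Anal.* **15**, 607–611.

Hodges, J. L. & Lehmann, E. L. (1956). The efficiency of some nonparametric competitors of the $t$-test. *Ann. Math. Statist.* **27**, 324–335.

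Hodges, J. L. & Lehmann, E. L. (1963). Estimates of location based on rank tests. *Ann. Math. Statist.* **34**, 598–611.

Ibragimov, I. A. (1956). On the composition of unimodal distributions. *Theory Probab. Appl.* **1**, 255–260.

Lee, J. C. H. & Valiant, P. (2021). Optimal sub-Gaussian mean estimation in $\mathbb R$. *Proc. 62nd IEEE Symp. Foundations of Computer Science*, 672–683.

Noether, G. E. (1987). Sample size determination for some common nonparametric tests. *J. Am. Statist. Assoc.* **82**, 645–647.

Paindaveine, D. (2006). A Chernoff–Savage result for shape: on the non-admissibility of pseudo-Gaussian methods. *J. Mult. Anal.* **97**, 2206–2220.

Pyke, R. & Shorack, G. R. (1968). Weak convergence of a two-sample empirical process and a new approach to Chernoff–Savage theorems. *Ann. Math. Statist.* **39**, 755–771.

Romano, J. P. (2004). On non-parametric testing, the uniform behaviour of the $t$-test, and related problems. *Scand. J. Statist.* **31**, 567–584.

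Steele, J. M. (1986). An Efron–Stein inequality for nonsymmetric statistics. *Ann. Statist.* **14**, 753–758.
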